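# A SHORT PROOF OF THE CENTRAL VALUE FORMULA FOR TRIPLE PRODUCTS OF SQUARE FREE LEVEL

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the formula of Böcherer and Schulze-Pillot for the central value of the triple product $L$-function of three newforms of square free levels and balanced weights. Garrett's integral is unfolded in one step, symmetrically in the three forms, and all local factors are evaluated by elementary means. No differential operators, oldforms or earlier results on triple product $L$-functions are used.

## Introduction

The triple product $L$-function of three elliptic cusp forms was represented by Garrett [5] and by Piatetski-Shapiro and Rallis [16] as an integral against a Siegel Eisenstein series of degree 3. Harris and Kudla [7] combined this with the Siegel-Weil formula and related the central value to the square of a trilinear period on a quaternion algebra. The relation was made explicit by Gross and Kudla [6] for weight 2 and a common square free level, and by Böcherer and Schulze-Pillot [1, Theorem 5.7] for all balanced weights and three square free levels.

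The shortest route to that theorem known to us specializes Ichino's general formula [10] and evaluates its local integrals, as Chen and Cheng do in [2]. Ichino's formula in turn rests on the local and global theory of [16], on the Siegel-Weil formula for similitude groups and on the explicit factorization of the Shimizu lifting.

We keep the plan of [7], which is to compute one integral in two ways, but make the computation short enough to be given in full. Three observations do this.

First, only the cosets whose lower left block has rank one are needed in the unfolding. On them the Schwartz function is evaluated at triples $(a_1x,a_2x,a_3x)$, where an invariant polynomial is just a monomial in the $a_j$ times a power of the norm of $x$. Unequal weights therefore cost nothing, and the archimedean factor is a product of three gamma integrals (Section 2).

Second, at a good prime the resulting series is, up to two zeta factors, visibly the Hilbert series of the covariants of a binary trilinear form. This identifies the Euler factor of degree 8 without any manipulation of Satake parameters (Section 3, Part I).

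Third, we attach to each newform an order of its own level, so that no oldforms occur. The bad factors are needed only at the centre, and there they follow from one count of the edges of a tree (Section 3, Part II).

The formula itself is Theorem 4.3. Besides standard facts on newforms, quaternion orders and the Weil representation we quote two results, both also quoted in [1]: the Siegel-Weil formula (Theorem 1.1) and Eichler's correspondence for newforms (Section 4). Neither concerns triple products.

Several ideas come from earlier work. The orbit decomposition behind Lemma 2.1 is that of [5] and [16]. Restricting the Schwartz function to the diagonal, and so turning a local factor at the centre into an integral over the quaternion group, is Ichino's idea [10]. Up to normalization, the sums in Lemma 3.3 are the integrals of matrix coefficients evaluated in [2] (see also [11]). The covariants in Lemma 3.1 are due to Le Paige [15] (see [18]), and comparing an unramified integral with a symmetric algebra is a familiar device of the Rankin-Selberg method.

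*Notations.* We write $e(z)=e^{2\pi iz}$ and $z=x+iy\in\mathbf H$. For $j=1,2,3$ let
$$f_j=\sum_{n\ge1}\lambda_j(n)n^{(k_j-1)/2}e(nz)$$
be a normalized newform of weight $k_j=2\nu_j+2$ for $\Gamma_0(N_j)$, with $N_j$ square free. Each weight is assumed smaller than the sum of the other two. We put
$$N=\operatorname{lcm}(N_j),\qquad N_0=\gcd(N_j),\qquad \kappa=\tfrac12(k_1+k_2+k_3)-1=\nu_1+\nu_2+\nu_3+2,$$
and $\omega(N_0)$ is the number of primes dividing $N_0$. Petersson products are taken at the level of the newform: $\langle g,f_j\rangle=\int_{\Gamma_0(N_j)\backslash\mathbf H}g\overline{f_j}\,y^{k_j-2}dx\,dy$.

The $\lambda_j(n)$ are real, and we set $\lambda_j(n)=0$ for $n\notin\mathbf N$. We fix $0<\theta<\frac12$ with $\lambda_j(n)\ll n^\theta$; Rankin's estimate [17] suffices. For $d\mid N_j$ the Atkin-Lehner eigenvalue is $\epsilon_j(d)$, and $\lambda_j(p^m)=(-\epsilon_j(p)p^{-1/2})^m$ for $p\mid N_j$.

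Given $p$, let $A_j\in SL_2(\mathbf C)$ have trace $\lambda_j(p)$ if $p\nmid N_j$, so that $\lambda_j(p^m)=\operatorname{tr}\operatorname{Sym}^mA_j$. If $p\mid N_j$, let $A_j$ be the scalar $\lambda_j(p)$. The triple product $L$-function $L(s)=\prod_pL_p(s)$ of [1] is given by
$$L_p(\kappa+s)=\det\big(1-p^{-\frac12-s}A_1\otimes A_2\otimes A_3\otimes C_p\big)^{-1},$$
where $C_p=1,\ 1,\ \operatorname{diag}(1,p),\ \operatorname{diag}(1,p,p)$ according as $p$ divides $0,1,2,3$ of the levels. For $p\mid N$ the value $L_p(\kappa)$ is finite, since $\theta<\frac12$.

## 1. The Eisenstein series

Let $M_1$ be the product of the primes $p\mid N_0$ with $\epsilon_1(p)\epsilon_2(p)\epsilon_3(p)=-1$. For $v=\infty$ and $v\mid M_1$ let $D_v$ be the quaternion division algebra over $\mathbf Q_v$ and $\eta_v=-1$. At all other places let $D_v=M_2(\mathbf Q_v)$ and $\eta_v=1$. The reduced norm is $q$, and $\eta=\prod_v\eta_v$.

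Let $R_p\subset D_p$ be a maximal order if $p\nmid N/M_1$, and the order of integral matrices that are upper triangular modulo $p$ otherwise. For $p\mid N$ the radical of $R_p$ has a generator $\varpi_p$ with $\varpi_p^2=p$, and the dual lattice of $R_p$ is $\varpi_p^{-1}R_p$.

We put $R_{j,p}=R_p$ if $p\mid N_j$. Otherwise $R_{j,p}$ is a maximal order containing $R_p$, subject to one condition:

$(*)$ If $p$ divides exactly one level, the orders belonging to the other two indices are the two different maximal orders containing $R_p$.

We write $\hat D$ for the restricted product of the $D_p$, and $\hat R,\hat R_j$ for the products of the local orders. If $\eta=1$, we take these data to be the completions of a definite quaternion algebra $D$ over $\mathbf Q$ and of Eichler orders $R\subset R_j$ of levels $N,N_j$.

Let $(\tau_j,U_j)$ be the irreducible real orthogonal representation of $D_\infty^\times/\mathbf R^\times=SO(3)$ of dimension $2\nu_j+1$. The entries of $P_j(x)=q(x)^{\nu_j}\tau_j(x)$ are homogeneous harmonic polynomials of degree $k_j-2$. The $\nu_j$ satisfy the triangle inequalities, so $U_1\otimes U_2\otimes U_3$ has a unique invariant line. With a unit vector $\mathbf t$ on it we put
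$$P(x_1,x_2,x_3)=\big((P_1(x_1)\otimes P_2(x_2)\otimes P_3(x_3))\mathbf t,\mathbf t\big).$$
This polynomial is invariant under the diagonal action of $O(D_\infty)$: left and right multiplications by elements of norm 1 are absorbed by $\mathbf t$, and quaternion conjugation transposes each $P_j$. For real $a_j$ we have
$$P(a_1x,a_2x,a_3x)=q(x)^{\kappa-2}\prod_ja_j^{k_j-2}.\tag{1.1}$$

Let $\psi=\prod\psi_v$ be the character of $\mathbf A/\mathbf Q$ with $\psi_\infty=e$. Let $\Omega=\otimes\Omega_v=\Omega_\infty\otimes\Omega_f$ be the Weil representation of $Sp_n(\mathbf A)$ on Schwartz functions on $(D_\infty\times\hat D)^n$. With $m(A)=\operatorname{diag}(A,{}^tA^{-1})$ one has $\Omega_v(m(A))\phi(x)=|\det A|_v^2\phi(xA)$. For $n=1$ and $w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$,
$$\Omega_v\begin{pmatrix}1&r\\0&1\end{pmatrix}\phi(x)=\psi_v(rq(x))\phi(x),\qquad \Omega_v(w)\phi(x)=\eta_v\int_{D_v}\phi(x')\psi_v(\operatorname{tr}x\bar x')\,dx'.\tag{1.2}$$
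The subgroup $SL_2^3\subset Sp_3$ acts variable by variable. The measures are self dual. Thus $D_\infty$ carries 4 times Lebesgue measure, and $R_p$ has volume $p^{-1}$ for $p\mid N$.

We identify $z\in\mathbf H^3$ with a diagonal matrix and put $\phi_z(x)=P(x)\,e(\sum_jq(x_j)z_j)$. A coset in $\Gamma_\infty\backslash Sp_3(\mathbf Z)$ corresponds to the Lagrangian subspace $\Lambda\subset\mathbf Q^6$ spanned by the last three rows of a representative $\gamma$. For a Schwartz function $\phi$ on $\hat D^3$ we define
$$E_\Lambda(z,s;\phi)=\big(\Omega(\gamma)(\phi_z\otimes\phi)\big)(0)\cdot(\det\operatorname{Im}\gamma\langle z\rangle)^s.$$
Since $P$ is harmonic in each variable, $\Omega_\infty(\sigma)\phi_z=\prod_j(c_jz_j+d_j)^{-k_j}\phi_{\sigma z}$ for $\sigma\in SL_2(\mathbf Z)^3$ with lower rows $(c_j,d_j)$. With the slash operator of weight $(k_1,k_2,k_3)$ this gives
$$E_\Lambda(\cdot,s;\phi)\,|\,\sigma=E_{\Lambda\sigma}(\cdot,s;\Omega_f(\sigma)^{-1}\phi).\tag{1.3}$$

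The characteristic function $\phi^0$ of $\hat R_1\times\hat R_2\times\hat R_3$ is fixed by $\prod\Gamma_0(N_j)$. Hence
$$E(z,s)=\sum_\Lambda E_\Lambda(z,s;\phi^0)\qquad(\operatorname{Re}s>1)$$
has weight $k_j$ and level $N_j$ in $z_j$. It is $\prod y_j^{-k_j/2}$ times the adelic Siegel Eisenstein series of the standard section attached to $\phi_{(i,i,i)}\otimes\phi^0$, taken at the usual element carrying $i1_3$ to $z$. In particular it is meromorphic in $s$ and, away from its poles, of moderate growth locally uniformly in $s$.

The Siegel-Weil formula of Kudla and Rallis [13, 14], in the form stated in [8, Theorem 4.1], says the following.

**Theorem 1.1** *The series $E(z,s)$ is holomorphic at $s=0$. If $\eta=-1$, then $E(z,0)=0$. If $\eta=1$, then*
$$E(z,0)=2\int_{O(D)(\mathbf Q)\backslash O(D)(\mathbf A)}\ \sum_{x\in D^3}(\phi_z\otimes\phi^0)(h^{-1}x)\,dh,$$
*where $dh$ is the invariant measure of total mass 1.*

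## 2. The unfolding

We shall compute in two ways the value at $s=0$ of the meromorphic function
$$Z(s)=\int_{\prod_j\Gamma_0(N_j)\backslash\mathbf H}E(z,s)\prod_j\overline{f_j(z_j)}\,y_j^{k_j-2}dx_jdy_j.$$
While unfolding we take $\operatorname{Re}s$ large, so that all sums and integrals converge absolutely.

### 2.1. Reduction to rank one

Write $\mathbf Q^6=W_1\oplus W_2\oplus W_3$, where $W_j$ is the plane on which the $j$-th copy of $SL_2$ acts. We call $\Lambda$ *generic* if $\Lambda\cap W_j=0$ for all $j$.

**Lemma 2.1** *a) The $\Lambda$ that are not generic contribute zero to $Z(s)$.*

*b) For generic $\Lambda$ there is a unique triple of lines $\ell_j\subset W_j$ with $\dim\Lambda\cap(\ell_1+\ell_2+\ell_3)=2$.*

*Proof.* a) Let $j$ be the first index with $\ell=\Lambda\cap W_j\ne0$. Then $\Lambda=\ell\oplus\Lambda'$ with $\Lambda'\subset W_j^\perp$. Fix $j$ and $\Lambda'$ and let $\ell$ vary. For $\ell=\mathbf Q(0,1)$ and any $\phi$, the term $E_\Lambda$ depends on $z_j$ only through the factor $y_j^s$. By (1.3) the sum over $\ell$ is therefore a linear combination of Eisenstein series in $z_j$, and these are orthogonal to $f_j$.

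b) The space $\Lambda\cap(W_1+W_2)=(\Lambda+W_3)^\perp$ is a line, and both components of a generator $v_{12}$ are nonzero. Define $v_{13},v_{23}$ likewise. As $v_{12}\perp v_{13}$, their components in $W_1$ span the same line $\ell_1$, and we obtain $\ell_2,\ell_3$ in the same way. The intersection $\Lambda\cap\sum\ell_j$ contains $v_{12}$ and $v_{13}$ but not $\ell_1$, so it is a plane.

Conversely, a plane in $\sum\ell_j$ meets each $\ell_i+\ell_j$. If it lies in $\Lambda$ it therefore contains the $v_{ij}$, and this determines the lines. ∎

Suppose that all three lines are $\mathbf Q(0,1)$. The condition in b) then says that the lower left block of $\gamma$ has rank one. The Lagrangians of this kind are
$$\Lambda(a,r)=\{(\mu a,b):\mu\in\mathbf Q,\ b\in\mathbf Q^3,\ a\cdot b=\mu r\},$$
with $r\in\mathbf Q$ and a primitive $a\in\mathbf Z^3$, unique up to sign. Such a Lagrangian is generic exactly if $a_1a_2a_3\neq0$. As representative we take $\gamma=(\beta,1,1)\,m(A)$. Here $A\in GL_3(\mathbf Z)$ has first row $a$, and $\beta\in SL_2(\mathbf Z)$ has lower row $(c,cr)$, with $c=\prod_p\max(1,|r|_p)$ the denominator of $r$.

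The $\Gamma_0(N_j)$-orbits of lines in $W_j$ are the cusps. They are represented by $\sigma_d\infty$ for $d\mid N_j$, where $\sigma_d\in SL_2(\mathbf Z)$ is congruent to $w$ modulo $d$ and to $1$ modulo $N_j/d$. This cusp has width $d$, and $\sigma_d\operatorname{diag}(d,1)$ is an Atkin-Lehner matrix. With $\varpi_d=\prod_{p\mid d}\varpi_p$ and $\eta_d=\prod_{p\mid d}\eta_p$ we get from this and (1.2)
$$(f_j|\sigma_d)(z)=\epsilon_j(d)d^{-k_j/2}f_j(z/d),\qquad\Omega_f(\sigma_d)^{-1}1_{\hat R_j}=\eta_d\,d^{-1}\,1_{\varpi_d^{-1}\hat R_j}.\tag{2.1}$$

We now unfold the sum over the triples of lines, using (1.3). The result is
$$Z(s)=\sum_{d_j\mid N_j}\ \int_{0\le x_j\le d_j,\ y_j>0}\ \sum_{\pm a,\,r}E_{\Lambda(a,r)}(z,s;\phi^d)\prod_j\frac{\eta_{d_j}}{d_j}\,\overline{(f_j|\sigma_{d_j})(z_j)}\,y_j^{k_j-2}dx_jdy_j,\tag{2.2}$$
where $\phi^d$ is the characteristic function of $\prod_j\varpi_{d_j}^{-1}\hat R_j$ and $a_1a_2a_3\ne0$.

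### 2.2. The Dirichlet series

Put $\xi=\sum_ja_j^2z_j$ and $\mathcal M=\mathcal M(a,d)=\bigcap_j(a_j\varpi_{d_j})^{-1}\hat R_j$. The matrix $\beta$ is a rational upper triangular matrix times $w\begin{pmatrix}1&r\\0&1\end{pmatrix}$. By the product formula the triangular factor does not affect values at $0$. So (1.1) and (1.2) give
$$E_{\Lambda(a,r)}(z,s;\phi^d)=\eta\,F_s(\xi+r)\prod_pG_{p,s}(r)\prod_ja_j^{k_j-2}y_j^s,\tag{2.3}$$
where
$$F_s(\xi)=|\xi|^{-2s}\int_{D_\infty}q(x)^{\kappa-2}e(q(x)\xi)\,dx=4\pi^2|\xi|^{-2s}\int_0^\infty u^{\kappa-1}e(u\xi)\,du,$$
$$G_{p,s}(r)=\max(1,|r|_p)^{-2s}\int_{\mathcal M_p}\psi_p(rq(x))\,dx.$$
The signs of the $a_j$ do not matter in (2.3). From now on we take $a_j>0$, which produces a factor 4.

The function $\prod_pG_{p,s}(r)$ has the periods $a_j^2d_j$. We therefore have a Fourier expansion
$$\sum_{r\in\mathbf Q}F_s(\xi+r)\prod_pG_{p,s}(r)=\sum_n\hat F_s(n,\operatorname{Im}\xi)\,e(n\operatorname{Re}\xi)\prod_p\delta_{p,s}(n,\mathcal M_p),$$
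taken over the $n\in\mathbf Q$ for which all $m_j=na_j^2d_j$ are integers, with
$$\hat F_s(n,y)=\int_{\mathbf R}F_s(x+iy)e(-nx)\,dx,\qquad\delta_{p,s}(n,\mathcal M_p)=\int_{\mathbf Q_p}G_{p,s}(r)\psi_p(-nr)\,dr.$$

Insert this into (2.2) and put $\chi_j(d)=\eta_d\epsilon_j(d)$. By (2.1), the integration over $x_j$ leaves only $n>0$ and yields, together with $\eta_{d_j}/d_j$, the factor
$$\chi_j(d_j)\,d_j^{-k_j/2}\lambda_j(m_j)m_j^{(k_j-1)/2}e^{-2\pi na_j^2y_j}.$$
By homogeneity $\hat F_s(n,y)=n^{\kappa+2s-1}\hat F_s(1,ny)$. Substituting $y_j/(na_j^2)$ for $y_j$ we find
$$\int_{y_j>0}\hat F_s\Big(n,\sum_ja_j^2y_j\Big)\prod_ja_j^{k_j-2}e^{-2\pi na_j^2y_j}y_j^{k_j+s-2}dy_j=J(s)\,n^{1+2s}\prod_j(na_j^2)^{-\frac{k_j}2-s},$$
where $J(s)$ denotes the left hand side for $n=a_j=1$. Altogether
$$Z(s)=4\eta J(s)\sum_{n,a,d}n^{1+2s}\prod_p\delta_{p,s}(n,\mathcal M_p)\prod_j\chi_j(d_j)d_j^s\,\lambda_j(m_j)m_j^{-\frac12-s}.$$

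The lattice $\mathcal M_p$ is stable under right multiplication by $R_p^\times$, and $q(R_p^\times)=\mathbf Z_p^\times$. Hence $\delta_{p,s}(n,\mathcal M_p)$ depends only on the $p$-parts of $n,a,d$, and
$$Z(s)=4\eta J(s)\prod_pZ_p(s),\tag{2.4}$$
$$Z_p(s)=\sum_{n,a,d}n^{1+2s}\delta_{p,s}(n,\mathcal M_p)\prod_j\chi_j(d_j)d_j^s\,\lambda_j(m_j)m_j^{-\frac12-s}.\tag{2.5}$$
In (2.5) the numbers $n,a_j,d_j$ lie in $p^{\mathbf Z}$, with $\min_j a_j=1$ and $d_j\mid N_j$.

**Lemma 2.2** *The function $J(s)$ is holomorphic for $\operatorname{Re}s>-\frac12$, and*
$$J(0)=4\pi^2\prod_j(k_j-2)!\,(4\pi)^{1-k_j}.$$

*Proof.* The function $|F_s(\xi)|$ is a constant times $|\xi|^{-\kappa-2\operatorname{Re}s}$. So $\hat F_s(1,y)\ll y^{1-\kappa-2\operatorname{Re}s}$ in this half plane, and the integral converges locally uniformly. Fourier inversion gives $\hat F_0(1,y)=4\pi^2e^{-2\pi y}$. Thus $J(0)=4\pi^2\prod_j\int_0^\infty e^{-4\pi y}y^{k_j-2}dy$. ∎

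## 3. The local factors

We fix $p$. For a power series $H$ in $t_1,t_2,t_3$ we write $[H]$ for the result of replacing each monomial $\prod t_j^{i_j}$ by $\prod\lambda_j(p^{i_j})$. We abbreviate $t=t_1t_2t_3$.

**Part I: $p\nmid N$**

**Lemma 3.1** *Let $V=\mathbf C^2\otimes\mathbf C^2\otimes\mathbf C^2$. The multiplicity of $\operatorname{Sym}^{i_1}\otimes\operatorname{Sym}^{i_2}\otimes\operatorname{Sym}^{i_3}$ in the $SL_2^3$-module $\operatorname{Sym}^mV$ is the coefficient of $X^m\prod t_j^{i_j}$ in*
$$H=\frac{1+X^3t}{(1-Xt)(1-X^4)\prod_j(1-X^2t_j^2)}.$$

*Proof.* As $V$ is self dual, we have to count highest weight vectors in the ring of polynomial functions on $V$. Realize $V$ as the space of polynomials
$$\alpha u_1u_2u_3+\beta_1u_2u_3+\beta_2u_1u_3+\beta_3u_1u_2+\gamma_1u_1+\gamma_2u_2+\gamma_3u_3+\mu.$$
The highest weight vectors span the ring of those polynomials in the coefficients that are invariant under translations of the $u_j$. For $\alpha\ne0$ exactly one translation, $u_j\mapsto u_j-\beta_j/\alpha$, removes the quadratic terms. It gives $\alpha u_1u_2u_3+\alpha^{-1}\sum h_ju_j+\alpha^{-2}g$, where
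$$h_1=\alpha\gamma_1-\beta_2\beta_3\ \text{ (and cyclically)},\qquad g=\alpha^2\mu-\alpha\sum\beta_j\gamma_j+2\beta_1\beta_2\beta_3.$$
So $\alpha,h_j,g$ are invariant, and every invariant lies in $\mathbf C[\alpha^{\pm1},h_1,h_2,h_3,g]$.

The terms of degree 0 and 1 in $\alpha$ cancel in $g^2+4h_1h_2h_3$, so this equals $\alpha^2\Delta$ with an invariant polynomial $\Delta$. Hence every invariant is a $\mathbf C[\alpha^{\pm1}]$-linear combination of the monomials
$$h_1^{e_1}h_2^{e_2}h_3^{e_3}\,g^{e}\,\Delta^i\qquad(e_j,i\ge0,\ e\in\{0,1\}).$$
These monomials are linearly independent modulo $\alpha$. Indeed, modulo $\alpha$ the polynomial $\Delta$ is $4\beta_1\beta_2\beta_3\mu$ plus terms free of $\mu$, while the $h_1^{e_1}h_2^{e_2}h_3^{e_3}g^e$ become nonzero multiples of distinct monomials in the $\beta_j$.

It follows that no negative powers of $\alpha$ occur, and that the monomials are a basis of the invariants over $\mathbf C[\alpha]$. The degrees and weights of $\alpha,h_j,g,\Delta$ are recorded by $Xt,\ X^2t_j^2,\ X^3t,\ X^4$. ∎

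**Lemma 3.2** *For $p\nmid N$ one has $Z_p(s)=(1-p^{-2-2s})(1-p^{-2-4s})L_p(\kappa+s)$.*

*Proof.* Here $\mathcal M_p=M_2(\mathbf Z_p)$, so $G_{p,s}(r)=\max(1,|r|_p)^{-2-2s}$. With $X=p^{-\frac12-s}$ this gives
$$\delta_{p,s}(p^m,\mathcal M_p)=(1-p^{-2-2s})(1+X^2+\dots+X^{2m}).$$
The sums over $n$ and over $a$ in (2.5) are now geometric:
$$\frac{Z_p(s)}{1-p^{-2-2s}}=\left[\frac1{(1-Xt)(1-X^3t)}\cdot\frac{1-X^6t^2}{\prod_j(1-X^2t_j^2)}\right]=(1-X^4)[H].$$
By Lemma 3.1, $[H]=\sum_mX^m\operatorname{tr}\operatorname{Sym}^m(A_1\otimes A_2\otimes A_3)=L_p(\kappa+s)$. ∎

**Part II: $p\mid N$**

We write $\rho=p^{-1}$ and $\epsilon_j=\epsilon_j(p)$. Put $c_p=2$ if $p\mid N_0$ and $c_p=1$ otherwise.

**Lemma 3.3** *For $p\mid N$ the series $Z_p(s)$ converges absolutely and is holomorphic for $\operatorname{Re}s>\theta-\frac12$, and*
$$Z_p(0)=\frac{c_p\,p}{(p+\eta_p)^2}\,(1-p^{-2})^2L_p(\kappa).$$

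*Proof.* Only finitely many lattices $\mathcal M_p$ occur, since they lie between $R_p$ and $p^{-1}\sum R_{j,p}$. For each of them the quaternary Gauss integral $G_{p,0}(r)$ is $O(\max(1,|r|_p)^{-2})$. So $\delta_{p,s}$ is holomorphic for $\operatorname{Re}s>-\frac12$ and bounded in $n,a,d$, locally uniformly in $s$. As $p$ divides at least one level, the terms of (2.5) are
$$\ll n^{2\theta-1-\operatorname{Re}s}\prod_ja_j^{2\theta-1-2\operatorname{Re}s},$$
and they vanish unless $n\ge p^{-1}$. This proves the first assertion.

By Fourier inversion, $\delta_{p,0}(\cdot,\mathcal M_p)$ is the density of the image under $q$ of the measure on $\mathcal M_p$. Hence $n\,\delta_{p,0}(n,\mathcal M_p)$ is the volume of $\{x\in\mathcal M_p:|q(x)|_p=|n|_p\}$ for the Haar measure $(1-\rho)^{-1}|q(x)|_p^{-2}dx$ of $D_p^\times$. In this measure $R_p^\times$ has volume $\rho(1-\eta_p\rho)$.

Thus (2.5) at $s=0$ is an integral over $D_p^\times$. Dropping the condition $\min a_j=1$ turns it into an integral over $D_p^\times/p^{\mathbf Z}$ and separates the three indices:
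$$Z_p(0)=\rho(1-\eta_p\rho)\,S,\qquad S=\sum_{x\in D_p^\times/p^{\mathbf Z}R_p^\times}\Psi_1(x)\Psi_2(x)\Psi_3(x).\tag{3.1}$$
Here, with $u_j=p^{-1/2}t_j$,
$$\Psi_j(x)=\sum_{a\in p^{\mathbf Z},\ d\mid(p,N_j)}\chi_j(d)\,1_{R_{j,p}}(a\varpi_dx)\,\big[u_j^{\operatorname{ord}q(a\varpi_dx)}\big].$$
The element $a\varpi_d$ runs over the powers of $p$ if $p\nmid N_j$, and over the powers of $\varpi_p$ if $p\mid N_j$. Let $l_j=l_j(x)$ be the least exponent of $u_j$ that occurs. Summing a geometric series we obtain
$$\Psi_j(x)=\Big[\frac{u_j^{l_j}}{1-u_j^2}\Big]\quad(p\nmid N_j),\qquad\Psi_j(x)=(\eta_p\epsilon_j)^{\operatorname{ord}q(x)}\frac{(-\eta_p\rho)^{l_j}}{1+\eta_p\rho}\quad(p\mid N_j).$$
In view of (3.1) it remains to show that
$$S=c_p(1-\eta_p\rho)L_p(\kappa).\tag{3.2}$$

If $D_p$ is a division algebra, then all $l_j$ vanish, $\prod(\eta_p\epsilon_j)=1$, and $S$ has two terms. So $S=2(1-\rho)^{-3}$, whereas $L_p(\kappa)=(1-\rho^2)^{-1}(1-\rho)^{-2}$. This is (3.2).

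Now let $D_p=M_2(\mathbf Q_p)$. The two maximal orders containing $R_p$ are adjacent vertices $o,o'$ of the tree of $PGL_2(\mathbf Q_p)$, and $S$ is a sum over the oriented edges $(xo,xo')$. For these two orders $l_j(x)$ is the distance $i=\operatorname{dist}(o,xo)$, respectively $i'=\operatorname{dist}(o',xo')$. Both have the parity of $\operatorname{ord}q(x)$.

For $R_p$ itself $l_j(x)$ is the distance $l$ between the midpoints of $(o,o')$ and $(xo,xo')$. Indeed, both quantities are invariant on either side under $R_p^\times$ and $\varpi_p$. By the Bruhat decomposition it suffices to compare them at $\operatorname{diag}(p^m,1)$ with $m\ge0$, where both equal $m$.

The edge with $l=0$ gives $(i,i')=(0,0)$ and $(1,1)$. For each $l\ge1$ there are $p^l$ edges on the side of $o$, and their two orientations give $(l-1,l+1)$ and $(l,l)$. The side of $o'$ is symmetric. Therefore
$$Q(y,u,u'):=\sum_xy^lu^iu'^{\,i'}=1+uu'+\frac{py(u+u')^2}{1-pyuu'}.\tag{3.3}$$
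We specialize this, using the classical identity
$$\sum_m\operatorname{tr}\operatorname{Sym}^mA\cdot\operatorname{tr}\operatorname{Sym}^mA'\cdot Y^m=\frac{1-Y^2}{\det(1-YA\otimes A')}\qquad(A,A'\in SL_2(\mathbf C)).\tag{3.4}$$
Everything is symmetric in the three indices, so there are three possibilities.

**A: $p$ divides only $N_1$.** By $(*)$ we may take $l_2=i$ and $l_3=i'$. Since $Q(-\rho,u,u')=(1-u^2)(1-u'^2)/(1+uu')$,
$$S=\frac1{1+\rho}\Big[\frac1{1+\epsilon_1u_2u_3}\Big]=(1-\rho)L_p(\kappa),$$
by (3.4) for $A_2,A_3$ and $Y=-\epsilon_1\rho$.

**B: $p$ divides only $N_1$ and $N_2$.** Put $u=\epsilon_1\epsilon_2u_3$. Since $Q(\rho^2,u,1)=(1+\rho)(1+u)/(1-\rho u)$,
$$S=\frac1{1+\rho}\Big[\frac1{(1-u)(1-\rho u)}\Big]=(1-\rho)L_p(\kappa),$$
by (3.4) for $\operatorname{diag}(\rho^{1/2},\rho^{-1/2})$, $A_3$ and $Y=\epsilon_1\epsilon_2\rho$.

**C: $p$ divides all levels.** Then $\epsilon_1\epsilon_2\epsilon_3=1$ and
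$$S=\frac{Q(-\rho^3,1,1)}{(1+\rho)^3}=\frac{2(1-\rho)}{(1+\rho^2)(1+\rho)^2}=2(1-\rho)L_p(\kappa).$$

This proves (3.2) in all cases. ∎

**Proposition 3.4** *The function $L(\kappa+s)$ continues meromorphically to $\operatorname{Re}s>\theta-\frac12$ and is holomorphic at $s=0$. With $\mathfrak m=\frac1{24}\prod_{p\mid N}(p+\eta_p)$ one has*
$$Z(0)=\eta\,\frac{2^{\omega(N_0)}N}{\pi^2\mathfrak m^2}\prod_j\frac{(k_j-2)!}{(4\pi)^{k_j-1}}\cdot L(\kappa).$$

*Proof.* By (2.4) and Lemma 3.2,
$$Z(s)=\frac{4\eta J(s)L(\kappa+s)}{\zeta(2+2s)\zeta(2+4s)}\prod_{p\mid N}\frac{Z_p(s)}{(1-p^{-2-2s})(1-p^{-2-4s})L_p(\kappa+s)}.$$
By Lemmas 2.2 and 3.3, the factor multiplying $L(\kappa+s)$ is meromorphic in the half plane, and holomorphic and nonzero at $0$. By Theorem 1.1, $Z(s)$ is holomorphic at $0$. Now insert the values from the two lemmas and $\zeta(2)=\pi^2/6$. ∎

## 4. The central value

Assume that $\eta=1$. Let $g_1,\dots,g_h$ represent $D^\times\backslash\hat D^\times/\hat R^\times$. We choose them of norm 1, which is possible because $q(D^\times)=\mathbf Q_{>0}$ and $q(\hat R^\times)=\hat{\mathbf Z}^\times$. Put $e_i=|D^\times\cap g_i\hat R^\times g_i^{-1}|$. Eichler's mass formula reads $\sum_ie_i^{-1}=\mathfrak m$.

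Let $\mathcal A_j$ be the space of functions $\varphi:\hat D^\times/\hat R_j^\times\to U_j$ with $\varphi(\gamma g)=\tau_j(\gamma)\varphi(g)$ for $\gamma\in D^\times$. It carries the scalar product
$$\langle\varphi,\varphi'\rangle=\sum_{g\in D^\times\backslash\hat D^\times/\hat R_j^\times}\frac{(\varphi(g),\varphi'(g))}{|D^\times\cap g\hat R_j^\times g^{-1}|}.$$
For $g,g'$ of norm 1 we consider the theta series
$$\Theta_j(g,g';z)=\sum_{x\in D\cap g\hat R_jg'^{-1}}P_j(x)\,e(q(x)z),$$
an $\operatorname{End}(U_j)$-valued modular form of weight $k_j$ and level $N_j$. With respect to the weights in the scalar product it is the kernel of the operator $B_j(z)=\sum_{n\ge0}B_j(n)e(nz)$ on $\mathcal A_j$, where the $B_j(n)$ are the Brandt operators and $B_j(1)=1$.

We use Eichler's correspondence [3, 9, 12] in the following form. For $p\nmid N_j$ the operator $B_j(p)$ is self adjoint and commutes with all $B_j(n)$, and $B_j(z)|T(p)=B_j(p)B_j(z)$. The simultaneous eigenspace of these $B_j(p)$ for the Hecke eigenvalues of the newform $f_j$ is a line. We let $\varphi_j$ be a generator of it.

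**Lemma 4.1** *For $u\in U_j$ one has*
$$\langle\Theta_j(g,g';\cdot),f_j\rangle\,u=\frac{\langle f_j,f_j\rangle}{\langle\varphi_j,\varphi_j\rangle}\,(u,\varphi_j(g'))\,\varphi_j(g).$$

*Proof.* The $T(p)$ are self adjoint. So composing the operator $\langle B_j(\cdot),f_j\rangle$ on either side with $B_j(p)$ multiplies it by the eigenvalue of $f_j$. It is therefore a multiple of the orthogonal projection onto $\varphi_j$. The modular form $\langle B_j(z)\varphi_j,\varphi_j\rangle/\langle\varphi_j,\varphi_j\rangle$ has level $N_j$, the eigenvalues of $f_j$ and first coefficient 1, so it equals $f_j$. The multiple is thus $\langle f_j,f_j\rangle$, and comparing kernels gives the assertion. ∎

**Lemma 4.2** *One has*
$$Z(0)=\frac2{\mathfrak m^2}\prod_j\frac{\langle f_j,f_j\rangle}{\langle\varphi_j,\varphi_j\rangle}\cdot\Big(\sum_{i=1}^h\frac1{e_i}\big(\varphi_1(g_i)\otimes\varphi_2(g_i)\otimes\varphi_3(g_i),\mathbf t\big)\Big)^2.$$

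*Proof.* The function $\phi_z\otimes\phi^0$ is invariant under $O(D_\infty)$ and, at each place, under quaternion conjugation. The integral in Theorem 1.1 is therefore the mean value over $SO(D)(\mathbf Q)\backslash SO(D)(\mathbf A_f)$.

The group of proper similitudes is $\tilde H=(D^\times\times D^\times)/\mathbf G_m$, acting by $x\mapsto gxg'^{-1}$. The image $K$ of $\hat R^\times\times\hat R^\times$ in it fixes $\phi^0$. The similitude factors of $\tilde H(\mathbf Q)$ and of $K$ fill out $\mathbf Q_{>0}$ and $\hat{\mathbf Z}^\times$, and $\mathbf A_f^\times$ is the direct product of these two groups. Hence the double cosets of $SO(D)$ modulo its rational points and its intersection with $K$ correspond bijectively to $\tilde H(\mathbf Q)\backslash\tilde H(\mathbf A_f)/K$, with the same stabilizers.

We may therefore take the mean value over $\tilde H$, that is, over $g$ and $g'$ independently. This gives
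$$E(z,0)=\frac2{\mathfrak m^2}\sum_{i,i'}\frac1{e_ie_{i'}}\Big(\Big(\bigotimes_j\Theta_j(g_i,g_{i'};z_j)\Big)\mathbf t,\mathbf t\Big).$$
Now apply Lemma 4.1 in each variable. ∎

Comparing the two values of $Z(0)$ gives the result.

**Theorem 4.3** *Let $f_1,f_2,f_3$ be normalized newforms of square free levels $N_j$ and even weights $k_j$, each weight being smaller than the sum of the other two. Let $M_1$ be the product of the primes $p\mid N_0$ with $\epsilon_1(p)\epsilon_2(p)\epsilon_3(p)=-1$.*

*If $M_1$ has an even number of prime factors, then $L(\kappa)=0$.*

*Otherwise let $D$ be the definite quaternion algebra of discriminant $M_1$, and let $R,R_j,\varphi_j$ be as above. For every nonzero invariant trilinear form $T_0$ on $U_1\otimes U_2\otimes U_3$ one has*
$$L(\kappa)=\frac{2\pi^2}{2^{\omega(N_0)}N\,\|T_0\|^2}\prod_{j=1}^3\frac{(4\pi)^{k_j-1}\langle f_j,f_j\rangle}{(k_j-2)!\,\langle\varphi_j,\varphi_j\rangle}\cdot\Big(\sum_{i=1}^h\frac{T_0(\varphi_1(g_i)\otimes\varphi_2(g_i)\otimes\varphi_3(g_i))}{e_i}\Big)^2.\tag{4.1}$$
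*The data can be scaled so that $\|T_0\|^2$ is rational, $\langle\varphi_j,\varphi_j\rangle$ lies in the coefficient field $K_j$ of $f_j$, and the sum over $i$ lies in $K_1K_2K_3$.*

*Proof.* In the first case $\eta=-1$. Then $Z(0)=0$ by Theorem 1.1, and $L(\kappa)=0$ by Proposition 3.4. In the second case $T_0=\pm\|T_0\|(\cdot,\mathbf t)$, and (4.1) follows from Proposition 3.4 and Lemma 4.2.

For the last assertion realize $U_j$ as the space of harmonic polynomials of degree $\nu_j$ on the quaternions of trace zero. This representation of $D^\times$ is defined over $\mathbf Q$, and so are the Brandt operators. The invariant scalar products and $T_0$ span the one-dimensional solution spaces of rational linear equations, so they can be chosen rational. For the same reason $\varphi_j$ can be chosen rational over $K_j$. ∎

**Remark.** The sum in (4.1) is the one in [1, Theorem 5.7]. There all three orders lie in one maximal order, and at each prime dividing exactly one level, one of the other two forms is moved by the involution $\widetilde{w_p}$. This involution is right translation by $\varpi_p$. It exchanges the two maximal orders containing $R_p$, which produces our condition $(*)$.

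In [1] the form $T_0$ is normalized through a differential operator, whereas (4.1) is independent of the scaling of $T_0$ and of the $\varphi_j$. Read with our conventions and a rational $T_0$, the elementary constant printed in formula (5.9) of the preprint version of [1] has to be replaced by the one in (4.1), including its power of $\pi$ in higher weight. For weight 2 the printed constant is $2^{5-\omega(N_0)}\pi^5$, and ours is $2^{7-\omega(N_0)}\pi^5/N$.

As a check, take weight 2 and a common prime level $N$. Put $w_i=e_i/2$ and normalize $\sum_i\varphi_j(g_i)^2/w_i=1$. Then (4.1) becomes
$$L(2)=\frac{\prod_j8\pi^2\langle f_j,f_j\rangle}{4\pi N}\Big(\sum_i\frac{\varphi_1(g_i)\varphi_2(g_i)\varphi_3(g_i)}{w_i}\Big)^2,$$
which is the formula of Gross and Kudla [6, Corollary 11.3] as recorded in [4, Theorem 3.1].
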